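\documentclass[prl,onecolumn,nofootinbib,floatfix,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\ep}{\slashed{\epsilon}}
\newcommand{\xb}{\bar x}

\begin{document}

\title{The Complete One-Loop Diphoton Amplitude of Spin-Singlet Quarkonium\\
and the Fourth Generation Signal at 750 GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bound state $\eta_{zy}$ of 380 GeV fourth generation quarks was proposed to give a diphoton
signal of $5.6^{+5.6}_{-2.8}$~fb at the 13 TeV LHC. We derive in closed form the complete
one-loop amplitude for a charged $^1S_0$ fermion pair at rest to annihilate into two photons.
It holds for scalar and gauge boson loops with arbitrary masses and charges. For $\eta_{zy}$ it
lowers the short-distance amplitude by $32\%$. We also prove upper and lower bounds on the wave
function at the origin in the gluon plus Higgs potential. With the original leading-order
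luminosity the signal is $0.20$--$0.27$~fb, up to higher-order corrections. This is about twenty
times below the proposed value.
\end{abstract}

\maketitle

\section{Introduction}

In 2015 the ATLAS and CMS data at 13 TeV showed an excess of photon pairs near 750 GeV, of
roughly 6--10~fb. Zhang, Zhou and Sun~\cite{ZZS} attributed it to the state
$\eta_{zy}=(z\bar z+y\bar y)/\sqrt2$ of a long-lived chiral doublet with mass $m=380$~GeV and
charges $e_z=2/3$, $e_y=-1/3$. From a tree amplitude and a variational wave function they found
\begin{equation}\label{old}
\sigma(pp\to\eta_{zy}(1S)\to\gamma\gamma)=5.6^{+5.6}_{-2.8}~{\rm fb}.
\end{equation}
The excess has since disappeared~\cite{ATLAS}, and Higgs data exclude the minimal fourth
generation~\cite{Eberhardt}. The calculation still matters. Diphoton limits constrain any new
fermion that lives long enough to bind~\cite{Kats}, and the same amplitude governs toponium,
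for which there is now evidence~\cite{CMS}.

Much is known about such states. Their binding by Higgs and Goldstone exchange was studied in
Refs.~\cite{Hagiwara,Strassler,Ishiwata}. The two-photon amplitude is known at one loop in
QED~\cite{Harris} and at two loops in QCD~\cite{Czarnecki}. For the Standard Model top quark,
one-loop weak corrections are known at general kinematics for $\gamma\gamma\to t\bar t$~\cite{Denner}
and $gg\to t\bar t$~\cite{Kuhn}, and toponium production is known at next-to-next-to-leading
order~\cite{Klein}. Compact formulas at rest, with arbitrary internal masses, exist for
\emph{neutral} dark matter~\cite{BU,Bern,Garcia}. There the tree amplitude vanishes, and the
self-energy and vertex diagrams do not contribute. We have found no corresponding formula for a
charged fermion, and no one-loop electroweak result for $\eta_{zy}$, whose Yukawa coupling
$\alpha_Y=m^2/(4\pi v^2)\simeq0.19$ exceeds $\alpha_s$.

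In this letter we derive that formula and use it to replace Eq.~(\ref{old}). The choice of gauge
and the reduction of boxes to triangles follow Ref.~\cite{BU}. We treat the decay amplitude and
the wave function first, and then the production rate. All our numbers are direct evaluations of
the formulas given.

\section{Decay}

We write the width as
\begin{equation}\label{width}
\Gamma(\eta_{zy}\to\gamma\gamma)=\frac{50\alpha^2}{27}\,\frac{|R(0)|^2}{(2m)^2}\,(1+\hat\delta)^2 .
\end{equation}
Here $m$ is the pole mass, $R$ is the radial wave function, and $\alpha=1/137.04$ because the
photons are real. The quantity $\hat\delta$ is the real part of the relative one-loop correction
$\delta$ to the amplitude, less the potential exchange already contained in $R(0)$.

\medskip\noindent\emph{The one-loop amplitude.}
Take a Dirac fermion $Q$ of charge $e$, and use units in which its mass is 1. Let it couple to a
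fermion $F$ of mass $m_F$ and charge $e_F$, and to a boson $B$ of mass $M$ and charge
$e_B=e-e_F$, through
\begin{equation}
\bar Q(g_++g_-\gamma_5)F\,B\qquad\hbox{or}\qquad \bar Q\gamma^\nu(g_++g_-\gamma_5)F\,B_\nu .
\end{equation}
The conjugate is added unless the term is Hermitian. Vector bosons are gauge bosons, in the
Feynman gauge that is covariant under electromagnetism~\cite{Fujikawa}. Their Goldstone bosons
count as scalars.

With $\mu=\pm m_F$, $\xb=1-x$, and $-i0$ attached to the squared masses, define
\begin{equation}
\Delta_s=x\mu^2+\xb M^2-x\xb s,\qquad L=\ln\frac{\Delta_{-1}}{\Delta_1},\qquad
f(\mu)=\arcsin^2\frac1{\sqrt{\mu^2}},
\end{equation}
\begin{equation}
(I,\,K,\,J_F,\,J_B)=\int_0^1\!dx\,\Big(1,\,\xb,\,\frac1\xb,\,\frac1x\Big)L,\qquad
w_n=\int_0^1\!dx\,\frac{x\xb^{\,n+1}}{\Delta_1}.
\end{equation}
The integrals $J_{F,B}$ are sums of dilogarithms, and the others are elementary. We abbreviate
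\begin{gather}
\Phi_F=\frac{f(\mu)-J_F}{1+M^2-\mu^2},\qquad
\Phi_B=\frac{f(M)-J_B}{1+\mu^2-M^2},\qquad
X=\frac{M^2J_B-\mu^2J_F}{M^2-\mu^2}-I,\nonumber\\
Y=1-(\mu^2-M^2)I-M^2J_B-K,\qquad h=\tfrac12+K+\tfrac12(\mu^2-M^2-1)I ,
\end{gather}
with a limit understood when a denominator vanishes.

Our main result is
\begin{align}
e^2\delta&=\sum_{F,B}\sum_\pm\frac{|g_\pm|^2}{16\pi^2}\,{\cal F}(\pm m_F,M)+e^2\delta_s,
\label{main}\\
{\cal F}(\mu,M)&=e^2\Sigma+2e\,(e_FV_F+e_BV_B)+e_F^2C_{FF}+e_Fe_BC_{FB}+e_B^2C_{BB},\label{F}
\end{align}
where any color factor is included in $|g_\pm|^2$, and
\begin{equation}\label{coef}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
 &\ \hbox{scalar }B&\ \hbox{vector }B\\ \hline
w&\ 2(w_1+\mu w_0)&\ 4(w_1-2\mu w_0)\\
\Sigma&\ w-\mu I&\ w+4\mu I\\
V_F&\ \frac12\mu(\mu+2)J_F+\frac12K-h-w\ &\ \mu^2J_F-2I+K-2h-w\\
V_B&\ \frac12Y-w&\ Y+2(1-2\mu)J_B-2I-w\\
C_{FF}&\ 2\mu(1+\mu)\Phi_F-I&\ 4\mu(2-\mu)\Phi_F+2I\\
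C_{FB}&\ X&\ 4J_B-6X-8\mu(J_F-J_B)/(M^2-\mu^2)\\
C_{BB}&\ 0&\ 4I+4J_B+8(1-M^2)\Phi_B
\end{array}
\end{equation}
The last term of Eq.~(\ref{main}) comes from $s$-channel exchange. A pseudoscalar $A$ with
couplings $-iA\sum_\psi g_\psi\bar\psi\gamma_5\psi$, where $\psi$ has $N_\psi$ colors, gives
\begin{equation}\label{sch}
e^2\delta_s=\frac{g_Q}{2\pi^2(M_A^2-4)}\sum_\psi N_\psi\,g_\psi\,e_\psi^2\,m_\psi f(m_\psi).
\end{equation}
A neutral gauge boson and its Goldstone boson together give Eq.~(\ref{sch}) with $M_A=0$ and the
Goldstone couplings. For the $Z$ these are $g_\psi=2T_3^\psi m_\psi/v$.

\medskip\noindent\emph{Kinematics and rules.}
Let $Q$ and $\bar Q$ each have momentum $p$. The photons have momenta $k_{1,2}=p\mp q$, so that
$p^2=1$, $q^2=-1$ and $p\cdot q=0$. The tree amplitude requires perpendicular linear
polarizations, so we take $p,q,\epsilon_1,\epsilon_2$ mutually orthogonal. The spin-singlet
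projection of a Dirac string $\Gamma$ is
\begin{equation}
{\cal P}[\Gamma]=\frac1T\,{\rm Tr}[(\sla p+1)\gamma_5\Gamma],\qquad
T={\rm Tr}[\sla p\gamma_5\ep_2\sla q\ep_1].
\end{equation}
Thus ${\cal P}[\ep_2\sla q\ep_1]=1$, and $\sla p$ acts as $+1$ at the right end of $\Gamma$ and as
$-1$ at the left end. The $g_+g_-^*$ terms vanish by parity for these polarizations.
Anticommuting $\gamma_5$ turns the $|g_-|^2$ term into the $|g_+|^2$ term with $m_F\to-m_F$.
It is therefore enough to treat one coupling $\kappa=|g|^2/16\pi^2$ and a signed mass $\mu$.

Write $\int_l=\int d^dl/(i\pi^2)$ with $d=4-2\varepsilon$, and let $U$ denote $1/\varepsilon$ plus
the usual constants. Put $S=1/(\sla l-\mu)$ and $D=1/(l^2-M^2)$. The inverse propagator of $Q$ is
$\sla P-1+\kappa{\cal K}$. Here ${\cal K}=\int_lSD$ for a scalar and
${\cal K}=-\int_l\gamma^\lambda S\gamma^\nu g_{\lambda\nu}D$ for a vector.
Emission of a photon inserts
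\begin{equation}\label{rules}
e_F\ep,\qquad 2e_B\,l\cdot\epsilon,\qquad
2e_B\,(l\cdot\epsilon\,g_{\lambda\nu}+\epsilon_\lambda k_\nu-k_\lambda\epsilon_\nu)
\end{equation}
into a fermion, scalar or vector line of momentum $l$, respectively. We call the terms containing
$k$ magnetic.

In this gauge the seagull vertices are proportional to $\epsilon_1\cdot\epsilon_2=0$. There is no
photon--vector--Goldstone vertex, and no $\gamma Z$ mixing at $k^2=0$. The photon self-energy is
absorbed in $\alpha$. If ${\cal K}^{(n)}$ has $n$ insertions, one photon ordering gives
\begin{equation}\label{amp}
Z_2\,{\cal P}\Big[(e\ep_2-\kappa{\cal K}^{(1)})\frac1{\sla q-1+\kappa{\cal K}}
(e\ep_1-\kappa{\cal K}^{(1)})-\kappa{\cal K}^{(2)}\Big].
\end{equation}
The other ordering is equal by Bose symmetry.

Since $(\sla q-1)^{-1}=-(\sla q+1)/2$, the tree value is $-e^2/2$. A box therefore adds
$2{\cal P}[{\cal K}^{(2)}]$ to ${\cal F}$. A vertex ${\cal K}^{(1)}=\ep_1(c_0+c_1\sla q)$ adds
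$e(c_1-c_0)$, and the second vertex adds the same amount by charge conjugation.

Two propagators next to a photon combine into one with momentum $P=\frac12[(1+s)p+(1-s)q]$, for
which $P^2=s$. Let $\langle\cdots\rangle$ denote the average over $-1<s<1$, and let $x$ be the
total Feynman parameter of the fermion lines. Direct integration gives
\begin{equation}\label{avg}
\Big\langle\frac1{\Delta_s}\Big\rangle=\frac L{2x\xb},\qquad
\Big\langle\ln\frac{\Delta_s}{\Delta_1}\Big\rangle=\frac{\Delta_{-1}L}{2x\xb}-1
=\Big\langle\frac{x\xb s}{\Delta_s}\Big\rangle+\frac L2 .
\end{equation}
We also need
\begin{equation}\label{ids}
Y=-2\int dx\,\xb\Big\langle\ln\frac{\Delta_s}{\Delta_1}\Big\rangle,\qquad
h=\frac12-\int dx\,(\xb-x)\ln\Delta_1 .
\end{equation}
The first relation follows from Eq.~(\ref{avg}). For the second, note that
$\int dx\,(\partial_x\Delta_s)\ln\Delta_s$ depends only on the endpoint values $M^2$ and $\mu^2$,
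and equate its values at $s=\pm1$.

\medskip\noindent\emph{Self-energy and vertices.}
For a scalar, ${\cal K}=\int dx\,(\xb\sla P+\mu)(U-\ln\Delta_{P^2})$. For a vector,
$\xb\sla P+\mu$ is replaced by $(d-2)\xb\sla P-d\mu$. The on-shell constant $Z_2=1+\kappa\zeta$ has
\begin{equation}
\zeta_{\rm sc}=-\int dx\,\xb\,(U-\ln\Delta_1)-w,\qquad
\zeta_{\rm vec}=-2\int dx\,\xb\,(U-1-\ln\Delta_1)-w .
\end{equation}
The renormalized scalar kernel at $P=q$ is $-(K\sla q+\mu I)-w(\sla q-1)$. For a vector the first
bracket is $2K\sla q-4\mu I$. Inserting these in Eq.~(\ref{amp}), with $(\sla q-1)^{-2}=\sla q/2$,
gives $\Sigma$. Each vertex receives the counterterm $\zeta$.

For emission from $F$, the shifted numerator is
$(\sla l+\sla q-x\sla P+\mu)\ep_1(\sla l+\sla p-x\sla P+\mu)$. For a vector it stands inside
$-\gamma^\nu\cdots\gamma_\nu$. Acting on the $Q$ spinor, the part without $l$ is
\begin{equation}
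\ep_1[\mu^2+\mu+x\xb s-(\mu+\xb)\sla q]\quad\hbox{(scalar)},\qquad
2\ep_1[\mu^2+x\xb s+\xb\sla q]\quad\hbox{(vector)}.
\end{equation}
Hence
\begin{align}
V_F^{\rm sc}&=\int dx\,x\Big\langle U-1-\ln\Delta_s
 +\frac{\mu^2+2\mu+\xb+x\xb s}{\Delta_s}\Big\rangle+\zeta_{\rm sc},\nonumber\\
V_F^{\rm vec}&=2\int dx\,x\Big\langle U-2-\ln\Delta_s
 +\frac{\mu^2-\xb+x\xb s}{\Delta_s}\Big\rangle+\zeta_{\rm vec}.
\end{align}
For emission from $B$, the $l\cdot\epsilon$ vertex leaves only the term quadratic in $l$. The
magnetic vertex gives the string
$\ep_1(\xb\sla P+\mu)\sla k_1-\sla k_1(\xb\sla P+\mu)\ep_1$, which equals
$2\ep_1[\mu+(\xb-\mu)\sla q]$ on the spinor. Hence
\begin{align}
V_B^{\rm sc}&=\int dx\,\xb\,\langle U-\ln\Delta_s\rangle+\zeta_{\rm sc},\nonumber\\
V_B^{\rm vec}&=\int dx\,\xb\Big\langle2(U-1-\ln\Delta_s)+\frac{4\xb-8\mu}{\Delta_s}\Big\rangle
 +\zeta_{\rm vec}.
\end{align}
The pole $U$ cancels in all four expressions. Equations~(\ref{avg}) and (\ref{ids}) turn them into
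the entries of Eq.~(\ref{coef}).

\medskip\noindent\emph{Boxes.}
The boxes are ultraviolet finite, so their Dirac algebra can be done in four dimensions. Put
$l=l_0p+l_1\epsilon_1+l_2\epsilon_2+l_3q$ and $l_\perp^2=l_1^2+l_2^2$. Let $N_0=l^2-M^2$, and let
$N_a=(l+a)^2-\mu^2$ for $a=\pm p,q$. Then
\begin{equation}\label{pf}
\frac{N_p+N_{-p}}2-N_0=1+M^2-\mu^2,\qquad
\int_l\frac1{N_0N_pN_q}=-\frac{J_F}2,\qquad
\int_l\frac1{N_pN_qN_{-p}}=-\frac{f(\mu)}2 .
\end{equation}
With the symmetry $l_0\to-l_0$, these give $\int_l(N_0N_pN_qN_{-p})^{-1}=\Phi_F/2$.

(i) When both photons leave $F$, the scalar numerator is
\begin{align}
&{\cal P}[(\sla l-\sla p+\mu)\ep_2(\sla l+\sla q+\mu)\ep_1(\sla l+\sla p+\mu)]\nonumber\\
&\quad=[l^2+(1+\mu)^2](1+l_3)-2\mu(1+\mu)l_3-2l_0^2\nonumber\\
&\quad=\tfrac12(1+l_3)(N_p+N_{-p})-\tfrac12l_0(N_p-N_{-p})+2\mu(1+\mu).\label{numFF}
\end{align}
The first two terms integrate to $\int_l(1+l_0+l_3)/(N_0N_pN_q)$. The shift $l\to l-xP$ turns this
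numerator into $\xb$, so the integral is $-I/2$. This gives the scalar $C_{FF}$.

For a vector, the contraction $-\gamma^\nu\cdots\gamma_\nu$ replaces $\sla p+1$ in ${\cal P}$ by
$-2\sla p+4$. Terms even in $\mu$ are thus multiplied by $-2$, and odd terms by $4$. This gives the
vector $C_{FF}$.

(ii) There is one mixed box per photon ordering. If photon 1 leaves $F$ and photon 2 leaves $B$,
the denominator is $\Omega=N_pN_qN_0N_0'$ with $N_0'=(l+k_2)^2-M^2$. The identity
$N_p+N_q-N_0-N_0'=2(M^2-\mu^2)$ gives
\begin{equation}\label{mix}
\int_l\frac1\Omega=\frac{J_F-J_B}{2(M^2-\mu^2)},\qquad
\int_l\frac{4l_2^2}\Omega=\frac2{M^2-\mu^2}\int dx\,(\xb-x)\langle\ln\Delta_s\rangle=X .
\end{equation}
The last step is an integration by parts followed by Eq.~(\ref{avg}). Also
$\int_l(N_p+N_q)/\Omega=-J_B$.

Let $\Gamma=(\sla l+\sla q+\mu)\ep_1(\sla l+\sla p+\mu)$. The scalar numerator is
$2l_2{\cal P}[\Gamma]=2l_2^2$, so $C_{FB}=X$. For a vector this term is multiplied by $-2$. After
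averaging over the transverse angle, the magnetic vertex adds the numerator
\begin{equation}
-2{\cal P}[\ep_2\Gamma\sla k_2-\sla k_2\Gamma\ep_2]=-2(N_p+N_q+2l_\perp^2+4\mu).
\end{equation}
Equation~(\ref{mix}) then gives the vector $C_{FB}$.

(iii) When both photons leave $B$, we interchange $\mu^2$ and $M^2$ in the $N$'s. The scalar
numerator vanishes because ${\cal P}[\mu-\sla l]=0$. For a vector, two magnetic vertices give
$-8l_3$, and the terms with one magnetic vertex give $8l_\perp^2$. By the partial fraction in
Eq.~(\ref{pf}), $C_{BB}=-16(T_1-T_2)/(1+\mu^2-M^2)$, where
\begin{align}
T_1&=\int_l\frac{l_3-l_\perp^2}{N_0N_pN_q}
 =c+\tfrac14(1-M^2-\mu^2)J_B-\tfrac14(1+\mu^2-M^2)I,\nonumber\\
T_2&=\int_l\frac{l_3-l_\perp^2}{N_pN_qN_{-p}}=c+\tfrac12(1-M^2)f(M),
\qquad c=\tfrac12(U+1-\ln M^2).
\end{align}
In $T_1$ we used $2l_3=N_0-N_q+\mu^2-M^2-1$. Its $-l_\perp^2$ term equals
$\int dx\,\xb\langle U-\ln\Delta_s\rangle$, and Eq.~(\ref{ids}) completes the reduction.
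In $T_2$ we used $2l_3=\frac12(N_p+N_{-p})-N_q-2$. Its $-l_\perp^2$ term equals
$\frac12[1-M^2f(M)+\int_l(N_pN_{-p})^{-1}]$, and this two-point integral cancels against the $l_3$
term. This gives $C_{BB}$.

\medskip\noindent\emph{The $s$-channel.}
Bosonic loops supply no Levi-Civita tensor, so only fermion triangles contribute. Each gives
\begin{equation}
\kappa{\cal K}^{(2)}=-\frac{g_Qg_\psi N_\psi e_\psi^2}{16\pi^2(M_A^2-4)}\,
\gamma_5\int_l{\rm Tr}[\gamma_5S\ep_2S\ep_1S].
\end{equation}
The numerator of the trace is $T$ times the odd part of Eq.~(\ref{numFF}), namely $2m_\psi T$.
With ${\cal P}[\gamma_5]=4/T$ we obtain Eq.~(\ref{sch}).

The axial current of the pair is parallel to $p$, so a gauge boson couples only to the divergence
of the triangle. The anomaly cancels in the sum over $\psi$. What remains is $-M_A^2/4$ times the
Goldstone diagram, and adding the two replaces $M_A$ by zero. This completes the derivation of
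Eqs.~(\ref{main})--(\ref{sch}).

\medskip\noindent\emph{Checks.}
Three limits can be compared with known results.

First, take a neutral vector with $\mu=1$ and $M\to0$. Then $I=2\ln2$, $K=1$, $h=3/2$,
$J_F=\pi^2/4$, $w=2+4\ln M$ and $\Phi_F=\pi/M+\ln(M/2)-1$. With $g_+^2=4\pi\alpha$,
\begin{equation}\label{HB}
\delta=\frac\alpha M-\frac\alpha{2\pi}\Big(5-\frac{\pi^2}4\Big).
\end{equation}
The first term is potential exchange. The second is the parapositronium correction of Harris and
Brown~\cite{Harris}.

Second, for $e=0$ only $e_F^2(C_{FF}-C_{FB}+C_{BB})$ survives. This reproduces the sfermion and $W$
boxes in Eqs.~(7) and (11) of Ref.~\cite{BU}. In both cases our combination of boxes is $-2$ times
their square bracket, with their couplings $S=D=1$. Their $I_1$ is $-2\,{\rm Re}f$. Their
$(I_2,I_3)$ are $(J_B,J_F)$ for the sfermion and $(J_F,J_B)$ for the $W$.

Third, for $\mu\sim M\gg1$, Eq.~(\ref{F}) becomes, up to $O(M^{-3})$,
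\begin{equation}
{\cal F}_{\rm sc}=4e\int\frac{dx}{\Delta_0}\,x(\mu+\xb)(e_Fx-e_B\xb),\qquad
{\cal F}_{\rm vec}=8e\int\frac{dx}{\Delta_0}\,\xb(2\mu-1-\xb)(e_Fx-e_B\xb).
\end{equation}
So $\delta$ is twice the known one-loop anomalous magnetic moment~\cite{Leveille}. This is required,
because the dipole is the only operator that contributes at this order. The check ties the
self-energy and vertices to the boxes for arbitrary charges.

\medskip\noindent\emph{Application to $\eta_{zy}$.}
The Higgs boson has $g_+^2=m^2/v^2$. The Goldstone bosons $G^0$ and $G^\pm$ have
$|g_-|^2=m^2/v^2$ and $2m^2/v^2$. The $W$ has $g_\pm^2=m_W^2/2v^2$. The $Z$ has
$g_-^2=m_Z^2/4v^2$ and $g_+^2=(T_3-2es_W^2)^2m_Z^2/v^2$, with $s_W^2=1-m_W^2/m_Z^2$.

The isosinglet amplitude is proportional to $e_z^2(1+\delta_z)+e_y^2(1+\delta_y)$. The $s$-channel
term is odd in $T_3$ and cancels. For charged bosons, summing over $z$ and $y$ replaces
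${\cal F}/e^2$ by
\begin{equation}
\Sigma+C_{FF}+\tfrac15\,(-8V_F+18V_B-9C_{FB}+18C_{BB}).
\end{equation}
For $\mu^2=1$, put $\phi=2\arcsin(M/2)$ and $\sinh\xi=M^2/2$. Factorizing $\Delta_{\pm1}$ gives
\begin{align}
J_F&=\frac{\pi^2}3-\pi\phi+\frac{\phi^2}2-{\rm Li}_2({\rm e}^{-\xi})-{\rm Li}_2(-{\rm e}^{\xi}),
\nonumber\\
J_B&=2\,{\rm Re\,Li}_2\Big(\frac{i\,{\rm e}^{-i\phi/2}}M\Big)
-{\rm Li}_2\Big(\frac1{1-{\rm e}^{\xi}}\Big)-{\rm Li}_2\Big(\frac1{1+{\rm e}^{-\xi}}\Big).
\end{align}
We use $(m_H,m_Z,m_W,v)=(125,\,91.19,\,80.37,\,246.2)$~GeV and $\alpha_s(m)=0.098$.
The integrals are listed in Table~\ref{tint}.

\begin{table}[ht]
\caption{Real parts of the integrals for $\eta_{zy}$, and for toponium $\eta_t$ with
$m_t=172.5$~GeV and $m_b=0$. The $W$ entry of the last row is averaged over the sign of $\mu$.
The $Z$ entry lists $\mu=+1$ and $\mu=-1$. Blank entries are not needed.}\label{tint}
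\begin{ruledtabular}
\begin{tabular}{lcccccc}
&\multicolumn{3}{c}{$\eta_{zy}$}&\multicolumn{3}{c}{$\eta_t$}\\
&$H$&$Z,G^0$&$W,G^\pm$&$H$&$Z,G^0$&$W,G^\pm$\\ \hline
$M$&0.3289&0.2400&0.2115&0.7246&0.5286&0.4659\\
$I$&0.775&0.890&0.933&0.458&0.585&1.094\\
$K$&0.468&0.559&0.593&0.244&0.329&0.667\\
$w_0$&0.669&0.861&0.944&0.307&0.431&\\
$w_1$&0.420&0.570&0.637&0.165&0.247&$-0.501$\\
$J_F$&1.735&1.892&1.947&1.237&1.450&\\
$\Phi_F$&6.772&9.993&11.628&2.344&3.641&\\
$J_B$&&&5.297&&&4.498\\
$f(M)$&&&$-2.529$&&&0.514\\ \hline
${\cal F}_{\rm sc}/e^2$&27.18&$-2.82$&0.57&10.22&$-2.25$&$-2.27$\\
${\cal F}_{\rm vec}/e^2$&&$47.1,\ -133.7$&$-65.3$&&$18.8,\ -51.1$&4.7
\end{tabular}
\end{ruledtabular}
\end{table}

At first order, the Higgs potential multiplies the threshold wave function at the origin by
$1+\alpha_Ym/m_H=1.576$. This effect will be contained in $R(0)$. We therefore subtract it from the
full Higgs loop $\delta_H=0.410$, as is done for top pairs~\cite{Harlander}. For gluons and photons
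the same subtraction leaves the constant in Eq.~(\ref{HB}), with $\alpha\to\frac43\alpha_s+e^2\alpha$.
The result is
\begin{equation}\label{dhat}
\hat\delta=\underbrace{-0.166}_{H}\ \underbrace{-\,0.069}_{Z,\,G^0}\
\underbrace{-\,0.027}_{W,\,G^\pm}\ \underbrace{-\,0.001}_{\gamma}\
\underbrace{-\,0.053}_{g}=-0.316 .
\end{equation}
The electroweak part is five times the QCD part.

For toponium, with the Higgs loop left unsubtracted, the same formulas give
\begin{equation}
{\rm Re}\,\delta^{\rm EW}_{\eta_t}=\big(\underbrace{3.18}_{H}\ \underbrace{-\,1.74}_{Z,\,G^0}\
\underbrace{-\,0.39}_{W,\,G^\pm}\ \underbrace{-\,0.13}_{\gamma}\
\underbrace{-\,4.60}_{s\hbox{-}{\rm channel}}\big)\%=-3.7\% .
\end{equation}
The diphoton width thus changes by $-7\%$, whereas the Higgs loop alone would give $+6\%$. This
special case is the threshold limit of the process calculated in Ref.~\cite{Denner}.

\medskip\noindent\emph{The wave function.}
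Reference~\cite{ZZS} varies the energy with the relativistic terms included. For a trial function
${\rm e}^{-\lambda r}$, the term $-\vec p^{\,4}/4m^3$ contributes $-5\lambda^4/4m^3$, while every other
term grows at most as $\lambda^3$. That energy is unbounded below, so its stationary point carries
no variational guarantee. We instead determine $R$ from the static potential. Goldstone exchange
and the relativistic corrections to Higgs exchange enter, at first order in $\alpha_Y$, through
$\hat\delta$.

With $\rho=m_Hr$, the ground state satisfies
\begin{equation}\label{schr}
-u''-\frac{a_C+a_Y{\rm e}^{-\rho}}\rho\,u={\cal E}u,\qquad \int_0^\infty u^2d\rho=1,\qquad
|R(0)|^2=m_H^3\,u'(0)^2,
\end{equation}
where $a_C=(\frac43\alpha_s+\frac5{18}\alpha)m/m_H$ and $a_Y=\alpha_Ym/m_H=0.576$. As in
Ref.~\cite{ZZS}, we neglect mixing with the isotriplet.

We take $\alpha_s=0.117$ in the potential, so $a_C=0.48$. This is a choice of scale. For a Coulomb
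state of Bohr momentum $\lambda$, the one-loop static-potential correction to
$|R(0)|^2$~\cite{Beneke} vanishes at the scale $2.25\lambda$. Here $\lambda\simeq0.35\,m_H$, which
points to about 100~GeV.

We bound $u'(0)$ by the standard Wronskian comparison (see Ref.~\cite{Wang} and references therein),
using
\begin{equation}
\chi=\rho\exp[-k\rho-2b(1-{\rm e}^{-\rho/2})],\qquad
N=\int_0^\infty\chi^2d\rho={\rm e}^{-4b}\sum_{n\ge0}\frac{(4b)^n}{n!}\frac2{(2k+n/2)^3}.
\end{equation}
Applying the operator in Eq.~(\ref{schr}) to $\chi$ gives ${\cal E}_\chi(\rho)\chi$, with
\begin{equation}
{\cal E}_\chi=-k^2+\frac{2k-a_C+2b\,{\rm e}^{-\rho/2}-a_Y{\rm e}^{-\rho}}\rho
-b\,(2k+\tfrac12){\rm e}^{-\rho/2}-b^2{\rm e}^{-\rho}.
\end{equation}
The Wronskian $u'\chi-u\chi'$ vanishes at both ends, and its derivative is
$u\chi({\cal E}_\chi-{\cal E})$, with $u\chi>0$. Suppose ${\cal E}_\chi-{\cal E}$ changes sign once,
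from $+$ to $-$. Then the Wronskian is positive, so $u\ge u'(0)\chi$ and $u'(0)^2\le1/N$. A single
change from $-$ to $+$ gives $u'(0)^2\ge1/N$.

To count the sign changes, define $\Pi=-\rho^2{\cal E}_\chi'$ and $\Pi'=\rho\,{\rm e}^{-\rho}\Theta$:
\begin{align}
\Pi&=2k-a_C+b\,[2+\rho-(k+\tfrac14)\rho^2]\,{\rm e}^{-\rho/2}
 -[a_Y(1+\rho)+b^2\rho^2]\,{\rm e}^{-\rho},\nonumber\\
\Theta&=a_Y+b^2(\rho-2)+b\,[\tfrac12(k+\tfrac14)\rho-1-2k]\,{\rm e}^{\rho/2}.
\end{align}
In each case below, $\Theta(0)>0$ and $\Theta'(0)=b(b-\frac38-\frac k2)<0$. Moreover
$\Theta''=\frac b8[(k+\frac14)\rho-1]{\rm e}^{\rho/2}$ changes sign once. So $\Theta$ falls and then
rises, and has at most two zeros $\rho_1<\rho_2$. Evaluating $\Theta$ at the ends of the intervals
below locates the zero that we need. The function $\Pi$ rises up to $\rho_1$, falls until $\rho_2$,
and then rises to $2k-a_C>0$:
\begin{equation}
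\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
(a_C,a_Y)&(k,b)&\Pi(0)&\hbox{zero of }\Theta&\Pi\hbox{ at this zero}&N\\ \hline
(0.48,\,0.576)&(0.32,\,0.208)&0&4.5<\rho_2<4.6&>0.004&3.887\\
(0.48,\,0.576)&(0.28,\,0.240)&-0.016&1.0<\rho_1<1.1&<-0.005&5.086\\
(0.71,\,0.670)&(0.48,\,0.210)&0&4.0<\rho_2<4.1&>0.013&1.256
\end{array}
\end{equation}

In the first and third rows $\Pi\ge0$ everywhere. Then ${\cal E}_\chi$ decreases, and the upper
bound applies.

In the second row $\Pi$ changes sign once. Then ${\cal E}_\chi$ rises from $-\infty$ and afterwards
falls to $-k^2=-0.0784$. The trial function $\rho\,{\rm e}^{-t\rho}$ with $t=0.35$ shows that
\begin{equation}
{\cal E}\le t^2-a_Ct-\frac{4a_Yt^3}{(1+2t)^2}<-0.0796 .
\end{equation}
The falling branch therefore stays above ${\cal E}$, and the lower bound applies. The first two rows
prove
\begin{equation}\label{Rb}
0.196<u'(0)^2<0.258,\qquad 0.66~{\rm GeV}<\frac{|R(0)|^2}{(2m)^2}<0.88~{\rm GeV}.
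\end{equation}
The corresponding value in Ref.~\cite{ZZS} is 6.9~GeV.

The third row tests the dependence on the couplings. Lowering $a_C$ or $a_Y$ raises $\Pi$, so
\begin{equation}\label{Rmax}
\frac{|R(0)|^2}{(2m)^2}<2.7~{\rm GeV}\qquad\hbox{for all }\ 0<a_C\le0.71,\quad 0\le a_Y\le0.67 .
\end{equation}
This range contains the Coulomb and Higgs potentials of Ref.~\cite{ZZS}. With $\alpha_s=0.162$ and
their one-loop factors, these have $a_C=0.704$ and $a_Y=0.660$.

\section{Production}

Equations~(\ref{width}), (\ref{dhat}) and (\ref{Rb}) give
$\Gamma(\eta_{zy}\to\gamma\gamma)=30$--$41$~keV, compared with 860~keV in Ref.~\cite{ZZS}.
For a narrow state of mass $M_\eta$ produced in gluon fusion,
\begin{equation}
\sigma(pp\to\eta_{zy}\to\gamma\gamma)=\frac{C_{gg}}{M_\eta\,s_{pp}}\,
\Gamma(\eta_{zy}\to\gamma\gamma)\,{\rm Br}(\eta_{zy}\to gg).
\end{equation}
We keep the inputs of Ref.~\cite{ZZS}: $\sqrt{s_{pp}}=13$~TeV, $M_\eta=750$~GeV,
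$C_{gg}=2137$~\cite{Franceschini} and ${\rm Br}(gg)=1$. The virtual electroweak correction to the
$gg$ coupling then cancels between the production rate and the total width. Other decay modes can
only lower the signal. We obtain
\begin{equation}\label{sigma}
\sigma(pp\to\eta_{zy}(1S)\to\gamma\gamma)
=0.647~\frac{\rm fb}{\rm GeV}\;\frac{|R(0)|^2}{(2m)^2}\,(1+\hat\delta)^2
=0.20\hbox{--}0.27~{\rm fb}.
\end{equation}
Relative to Eq.~(\ref{old}), the wave function accounts for a factor of about 9, the one-loop
amplitude for 2.1, and the on-shell value of $\alpha$ for 1.3.

The interval in Eq.~(\ref{sigma}) is the proved range for the potential (\ref{schr}). It is not the
full theoretical error. We have not calculated the QCD corrections to production and to the total
width, or the two-loop terms in the amplitude. The one-loop QCD potential enters only through the
choice of scale. We expect these omissions to amount to several tens of percent. For example,
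replacing $(1+\hat\delta)^2$ by $1+2\hat\delta$ lowers $\sigma$ by $21\%$.

The disagreement with Eq.~(\ref{old}) does not rest on our choice of scale. For every potential
covered by Eq.~(\ref{Rmax}), Eq.~(\ref{sigma}) gives $\sigma<0.82$~fb. Even with $\hat\delta$ set to
zero it gives $\sigma<1.8$~fb, which is below the lower end of Eq.~(\ref{old}).

\section{Summary}

Equations~(\ref{main})--(\ref{sch}) give the complete one-loop correction to the two-photon
annihilation of a charged spin-singlet pair at rest, for arbitrary masses and charges in the loop.
They contain the parapositronium correction, the neutralino boxes and the heavy-loop magnetic
moments as limits. For the fourth generation state $\eta_{zy}$, the short-distance amplitude falls by
$32\%$, mostly through electroweak loops. Combined with two-sided bounds on the wave function, this
gives a signal of $0.20$--$0.27$~fb at 13 TeV, up to higher orders. That is far too small for
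$\eta_{zy}(1S)$ to have produced the 750 GeV excess.

\end{document}
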